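\documentclass{article}
\usepackage{a4, amsmath, amsthm, amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\Y}{\mathcal Y}
\renewcommand{\O}{\mathcal O}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\vt}{\vartheta}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Ex}[Thm]{Example}

\begin{document}

\title{\sf Projective moduli spaces of quiver sheaves\\ for ample stability functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider sheaves associated with a quiver and stability functions which may
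depend on their full numerical classes. For every ample stability function, we
show that a moduli space, projective over the Hitchin base, exists precisely
when the semistable objects are bounded. Boundedness is proved for all such
functions on curves and surfaces, and for large classes of them in any
dimension. The method also shows that the moduli spaces of M\'egy, Pavel, and
Toma are projective.
\end{abstract}

\section*{Introduction}

Let $X$ be a complex projective manifold and $Q$ a quiver. A representation of
$Q$ on $X$ consists of a coherent sheaf for each vertex and a homomorphism for
each arrow. Following King \cite{Ki}, any additive function $\vt$ on
representations, with values in a totally ordered group, defines a notion of
semistability. We ask which functions $\vt$ lead to projective moduli spaces.

Schmitt \cite[Theorem 1.6]{Sch1} constructed such spaces when $Q$ is an oriented
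tree and $\vt$ is a particular combination of ranks and Hilbert polynomials.
Arbitrary quivers were then treated by Schmitt \cite{Sch2} and by
\'Alvarez-C\'onsul \cite{AC}. In these papers, all Hilbert polynomials refer to
one polarization. Maslovari\'c and Sepp\"anen \cite{MS}, extending work of Greb,
Ross, and Toma \cite{GRT}, allow several polarizations. They assume boundedness,
and they obtain projectivity if the parameters are rational or do not depend on
the vertex. Their boundedness results concern the latter case. For general
functions $\vt$, the criteria of Alper, Halpern-Leistner, and Heinloth \cite{AHH}
produce algebraic spaces. With these, M\'egy, Pavel, and Toma \cite{MPT}
obtained, under a boundedness assumption, proper algebraic spaces for the quiver
$\bullet$ when the powers of the polarization are replaced by unrelated real
ample classes of all codimensions.

In this paper, we prescribe no formula for $\vt$. We only require that it be
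\emph{ample}, which is a positivity condition on classes of rank zero. The main
result, Theorem~\ref{Main}, says that boundedness is then the only obstruction to
the existence of a moduli space which is projective over the Hitchin base. The
quiver is arbitrary, the coefficients are real, and each vertex may carry its own
ample class in each codimension. Theorem~\ref{Bound} establishes boundedness in
many cases. These include the setting of \cite{Sch1}, its analogue with a
different polarization at each vertex, and all ample functions on surfaces.
Theorem~\ref{Pure} states that the spaces of \cite{MPT} are projective.

An ample class of higher codimension need not be a positive combination of
products of ample divisors, so the usual constructions by invariant theory do not
apply. We first obtain an algebraic space and then test determinant line bundles
against movable curve classes on its subvarieties. A family of sheaves and a
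movable class on its base determine a numerical class on $X$. The central point
is that this class decomposes into classes of subobjects and a remainder whose
leading term is, up to sign, pseudoeffective, in whatever codimension that term
lies.

For an actual curve, the class in question is the one in the positivity lemma of
Bayer and Macr\`\i\ \cite{BM}. Ampleness of their divisor on Bridgeland moduli
spaces was recently proved in \cite{NTT} and \cite{MY}, by a mass estimate and by
wall crossing, respectively. Like these papers, we end with the Nakai--Moishezon
criterion, but we use none of their results. Harder--Narasimhan filtrations of
direct images along movable curves were used for the CM line bundle by Codogni
and Patakfalvi \cite{CP}. Other borrowed ideas are credited where they occur.

\subsection*{Notations and conventions}

We work over $\C$. The manifold $X$ has dimension $n\ge1$, and $\O_X(1)$ is a
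very ample line bundle with class $H$. \emph{Very general} means outside a
countable union of proper closed subsets.

For a projective manifold $Y$, let $N_k(Y)$ be the real vector space of
$k$-cycles modulo numerical equivalence. A class is \emph{pseudoeffective} if it
lies in the closed cone spanned by subvarieties. A non-zero pseudoeffective class
has positive degree, because any smooth $(k,k)$-form is bounded on complex
$k$-planes by a multiple of the $k$-th power of a K\"ahler form.

Put $N(X):=\bigoplus_kN_k(X)$. The class $[E]\in N(X)$ of a sheaf is its Chern
character. For $w\in N(X)$ and a vector bundle $T$, the number $\chi(w\otimes T)$
and the Hilbert polynomial $P(w)$ are defined by the Riemann--Roch formula. We
denote by $w_{(k)}$ the component of $w$ in $N_k(X)$, and by $\dim w$ the largest
$k$ with $w_{(k)}\ne0$. We write
\[
w\succ0\quad\text{if $w\neq0$ and $w_{(\dim w)}$ is pseudoeffective.}
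\]
Such classes are closed under addition and satisfy $P(w)(m)>0$ for $m\gg0$. The
class of a non-zero sheaf is $\succ0$.

If $\kappa\supset\C$ is a field, classes of sheaves on $X_\kappa$ are defined by
specialization, and (semi)stability is tested over $\bar\kappa$. The general
reference for boundedness and Quot schemes is \cite{HL}.

\section{Statement of the main results}

\subsection*{Representations and semistability}

Fix a finite quiver $Q=(V,A,t,h)$, in which loops and multiple arrows are
allowed, and vector bundles $T_a$ on $X$, $a\in A$. A \emph{representation} $E$
consists of coherent sheaves $E_i$, $i\in V$, and homomorphisms
$\varphi_a\colon T_a\otimes E_{t(a)}\to E_{h(a)}$, $a\in A$. It has a class
$[E]\in N(X)^V$. Words like torsion free, saturated, flat, and bounded refer to
all the $E_i$.

A \emph{stability function} is a linear map
\[
\vt\colon N(X)^V\longrightarrow\R^s,\qquad \vt(w)=\sum_{i\in V}\vt_i(w_i),
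\]
where $\R^s$ is ordered lexicographically. By Hahn's theorem, every finitely
generated totally ordered abelian group embeds into such an $\R^s$. A
representation $E$ is \emph{semistable} if $\vt(E)=0$ and $\vt(F)\le0$ for all
sub-representations $F$. It is \emph{stable} if, in addition, $E\ne0$ and
$\vt(F)<0$ for $0\ne F\ne E$. We call $\vt$ \emph{ample} if the following holds
for each $i\in V$.
\begin{itemize}
\item[(A1)] $\vt_i(w)>0$ for every $w\succ0$ of rank zero.
\item[(A2)] On the classes of rank zero, the first coordinate of $\vt_i$ which
does not vanish identically is $w\mapsto\alpha_i\cdot c_1(w)$, where
$\alpha_i\in N_1(X)$ is positive on all non-zero pseudoeffective divisor classes.
\end{itemize}
No relation between different vertices is required, and the terms involving only
ranks are unrestricted.

If $\vt$ is ample, semistable representations are torsion free, because the
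torsion is a sub-representation. They therefore form an abelian category of
finite length whose simple objects are the stable ones. Two of them are
\emph{S-equivalent} if they have the same Jordan--H\"older factors. Direct sums
of stable objects are called \emph{polystable}.

\begin{Ex}\label{Exa}
For $i\in V$ and $0\le k\le n$, let $\alpha_{i,k}$ be a real class of codimension
$k$ which is \emph{ample} in the sense of \cite{MPT}, i.e., positive on all
non-zero pseudoeffective classes in $N_k(X)$. Let $f_i,g_i\in\R[x]$, where $f_i$
has positive leading coefficient. Then
\[
\vt_i(w):=f_i\cdot\sum_{k}\frac{x^k}{k!}\int_Xw\cdot\td(X)\cdot\alpha_{i,k}
\;+\;g_i\cdot\rk w
\]
defines an ample stability function. The function of \cite{Sch1} is of this kind,
with $\alpha_{i,k}=H^k$. In the notation of that paper, $f_i$ is
$\check\sigma_i$ times the sum of the $b_a$ over the arrows at $i$. In
\cite{Sch2}, one has $\alpha_{i,k}=H^k$ and constant $f_i$. For torsion free
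sheaves, the conditions of \cite{MS} correspond to $f_i=1$ and
$\alpha_{i,k}=\sum_j\sigma_{ij}c_1(L_j)^k$.
\end{Ex}

\subsection*{The main result}

Fix $v\in N(X)^V$ with $\vt(v)=0$, and let $r:=\sum_i\rk v_i$. For a closed path
$o$ in $Q$, let $T_o$ be the tensor product of the $T_a$ along $o$. The
\emph{Hitchin base} is the vector space $\B:=\bigoplus_oH^0(X,T_o^\vee)$, where
$o$ runs through the closed paths of lengths $1,\dots,r^2$. The traces of the
compositions along these paths attach a point of $\B$ to each torsion free
representation. This also works in flat families, because these are locally free
off a set of codimension at least two in each fibre.

\begin{Thm}\label{Main}
Let $\vt$ be ample, and assume that the semistable representations of class $v$
are bounded.

{\rm i)} The functor of isomorphism classes of flat families of semistable
representations of class $v$ is corepresented by a quasi-projective scheme $\M$.

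{\rm ii)} The closed points of $\M$ correspond bijectively to the S-equivalence
classes.

{\rm iii)} An open subscheme of $\M$ is a coarse moduli scheme for the stable
representations.

{\rm iv)} The Hitchin morphism $\M\to\B$ is projective. In particular, $\M$ is
projective if $Q$ has no oriented cycles.

Conversely, for ample $\vt$, the existence of a scheme with {\rm i)} and
{\rm ii)} implies boundedness.
\end{Thm}

\begin{Thm}\label{Bound}
Let $\vt$ be ample. The semistable representations of class $v$ are bounded in
each of the following cases.

{\rm a)} $n\le2$.

{\rm b)} $n\geq2$ and $\alpha_i=\beta_iH^{n-2}$, $i\in V$, for real divisor
classes $\beta_i$ with $\beta_i^2H^{n-2}>0$ and $\beta_iH^{n-1}>0$.

{\rm c)} $Q$ has no oriented cycles, each $\alpha_i$ is a positive multiple of
$H_i^{n-1}$ for an ample divisor $H_i$, and there is a constant $C$ with
$\pm\vt_j(v_j)\le C\,\vt_i(\O_H)$ for all $i,j\in V$.
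\end{Thm}

Case b) contains the functions of \cite{Sch1} and \cite{Sch2}. Those papers fix
Hilbert polynomials, so their moduli spaces are finite disjoint unions of ours.
Case c) applies to the function of \cite{Sch1} when the Hilbert polynomial at
each vertex $i$ is computed with a polarization $H_i$ of its own.

For the quiver $\bullet$, we also treat sheaves of any dimension $d\ge1$. Given
real ample classes $\alpha=(\alpha_d,\dots,\alpha_0)$ of codimensions
$d,\dots,0$, put $\deg_k(w):=\int w\td(X)\alpha_k$ and
$P_\alpha(w):=\sum_k\deg_k(w)x^k/k!$. A $d$-dimensional sheaf of class $v$ is
$\alpha$-semistable in the sense of \cite{MPT} if and only if it is semistable for
\begin{equation}\label{MPTf}
\vt(w):=\deg_d(v)P_\alpha(w)-\deg_d(w)P_\alpha(v).
\end{equation}
By \cite[\S\S4--5]{MPT}, semistability and stability are then open conditions,
and every semistable sheaf over the fraction field of a discrete valuation ring
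has a flat extension with semistable special fibre. Moreover, the stack of
semistable sheaves of class $v$ has a proper good moduli space, provided that the
sheaves of class $v$ which are semistable for the slope $\deg_{d-1}/\deg_d$ are
bounded.

\begin{Thm}\label{Pure}
These good moduli spaces are projective schemes.
\end{Thm}

\subsection*{Concluding remarks}

The boundedness assumption in Theorem~\ref{Main} is necessary for the conclusion.
For $n\ge3$, we do not decide when it holds outside the cases b) and c).
Functions which are positive on torsion sheaves without being ample are not
treated either.

\section{Decomposition of families along a movable class}\label{Sec2}

Let $Z$ be a projective manifold of positive dimension, and let $q$ and $p$ be the
projections of $X\times Z$ to $X$ and $Z$. A class $\gamma\in N_1(Z)$ is
\emph{movable} if $\gamma\cdot D\ge0$ for all effective divisors $D$. We call it
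\emph{strictly movable} if, moreover, $\gamma\cdot D>0$ whenever $\dim|D|>0$.
Throughout this section, $\gamma$ is strictly movable.

For $\tau\in\R$ and a coherent sheaf or bounded complex $W$ on $Z$, put
\[
\delta_\tau(W):=c_1(W)\cdot\gamma-\tau\rk W.
\]
Choose $\zeta_\tau\in K_0(Z)\otimes\R$ such that $\ch(\zeta_\tau)\td(Z)$ is
numerically equal to $\gamma-\tau[\mathrm{pt}]$. Then
$\delta_\tau(W)=\chi(W\otimes\zeta_\tau)$. For a coherent sheaf $\G$ on
$X\times Z$, we write $\G_z$ and $\G_y$ for its restrictions to $X\times\{z\}$ and
$\{y\}\times Z$, and we define
\[
\xi_\tau(\G):=\bigl[Rq_*(\G\otimes p^*\zeta_\tau)\bigr]
=q_*\bigl(\ch(\G)\cdot p^*(\gamma-\tau[\mathrm{pt}])\bigr)\in N(X).
\]
This is additive in $\G$. For a vector bundle $T$ on $X$ and general $z\in Z$,
\begin{equation}\label{xi}
\chi\bigl(\xi_\tau(\G)\otimes T\bigr)=\delta_\tau\bigl(Rp_*(\G\otimes q^*T)\bigr),
\qquad \xi_0(\G)=\xi_\tau(\G)+\tau[\G_z].
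\end{equation}
A subvariety of $X\times Z$ is \emph{constant} if it has the form $Y\times Z$. The
aim of the section is the following statement.

\begin{Thm}\label{Key}
Let $\vt$ be a stability function with $\vt_i(w)>0$ for all $i$ and all $w\succ0$
of dimension less than $d$. Let $\E$ be a representation on $X\times Z$, twisted
by the $q^*T_a$, all of whose associated subvarieties are constant of dimension
$d+\dim Z$. If $\E_z$ is stable for general $z$, then $\vt(\xi_0(\E))\le0$. If
equality holds, the very general fibres $\E_z$ are isomorphic to each other.
\end{Thm}

\subsection*{Further notations and first properties}

A sheaf $W$ on $Z$ is \emph{of type $>\tau$} if $\delta_\tau>0$ on all its
non-zero torsion free quotients. It is \emph{of type $\le\tau$} if it is torsion
free and $\delta_\tau\le0$ on all its subsheaves. It is \emph{balanced} if it is
of type $\le\tau$ and $\delta_\tau(W)=0$. Kernels of homomorphisms between
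balanced sheaves are balanced. Since $\delta_\tau\ge0$ on torsion sheaves, a sheaf
of type $>\tau$ has $\delta_\tau\ge0$, strictly so if its rank is positive.

Harder--Narasimhan filtrations exist for the slope defined by a movable class
\cite[\S2]{GKP}. Hence every $W$ has a subsheaf $W^{>\tau}$ of type $>\tau$ with
quotient of type $\le\tau$. There are no non-zero maps from the first type to the
second, so $W^{>\tau}$ is functorial.

For $\G$ on $X\times Z$, put $W_m(\G):=p_*(\G\otimes q^*\O_X(m))$. We say that
$\G$ is of type $>\tau$, of type $\le\tau$, or balanced, if $W_m(\G)$ is so for
all $m\gg0$. We record four properties.
\begin{itemize}
\item[(a)] $\G$ is of type $>\tau$ if and only if it is a quotient of some
$\O_X(-m)\boxtimes W$ with $W$ of type $>\tau$. So this type is preserved by
quotients and by tensor products with sheaves from $X$.
\item[(b)] Type $\le\tau$ is preserved by subsheaves, extensions, and twists by
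$\O_X(m)$. As $\G\subset\G(1)^{\oplus N}$, it implies that all $W_m(\G)$ are of
type $\le\tau$. By (\ref{xi}), it also implies $P(\xi_\tau(\G))(m)\le0$ for
$m\gg0$, with equality precisely if $\G$ is balanced.
\item[(c)] The graded submodule $\bigoplus_{m\geq0} W_m(\G)^{>\tau}$ of the
noetherian module $\bigoplus_{m\geq0} W_m(\G)$ defines a subsheaf
$\G^{>\tau}\subset\G$ of type $>\tau$ with quotient of type $\le\tau$. It contains
every subsheaf of type $>\tau$.
\item[(d)] If $\G$ is balanced, then so is $p_*(\G\otimes q^*T)$ for every vector
bundle $T$. Indeed, a presentation of $T^\vee$ exhibits this sheaf as the kernel
of a map $W_m(\G)^{\oplus a}\to W_{m'}(\G)^{\oplus b}$ with $m,m'$ large. Applying
this to $T(m)$, $m\gg0$, we get $\xi_\tau(\G)=0$ from (\ref{xi}).
\end{itemize}

\begin{Lem}\label{Rank}
Let $W$ be a balanced sheaf on $Z$. For very general $z$, every homomorphism
$f\colon W^{\oplus a}\to W^{\oplus b}$ has its generic rank at $z$.
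\end{Lem}

\begin{proof}
Call a prime divisor $D$ \emph{null} if $\gamma\cdot D=0$. There are only
countably many of these. Otherwise, some curve $C$ would parametrize a
non-constant family of effective divisors of degree zero. For large $l$, the map
$\mathrm{Sym}^lC\to\mathrm{Pic}\,Z$ has fibres of positive dimension, which
contradicts strict movability.

Filter $W$ with torsion free stable factors $S_j$ of slope $\tau$. Let $z$ be a
point outside all null divisors at which all $S_j$ are locally free. We claim
that a saturated subsheaf $F$ with $\delta_\tau(F)=0$ of an iterated extension
$W'$ of the $S_j$ is a subbundle near $z$. Write $0\to W''\to W'\to S_j\to0$. Both
$F\cap W''$ and $\bar F:=F/(F\cap W'')\subset S_j$ have $\delta_\tau=0$. By
induction, $F\cap W''$ is a subbundle near $z$. If $\bar F\neq0$, then
$S_j/\bar F$ is a torsion sheaf of degree zero, so it vanishes in codimension one
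near $z$. Also, $\bar F$ is saturated in $W'/(F\cap W'')$, so it is reflexive near
$z$. Thus $\bar F=S_j$ near $z$, and the claim follows.

The claim applies to $\ker f$ and to the saturation $I$ of the image of $f$. The
determinant of $W^{\oplus a}/\ker f\to I$ vanishes only on null divisors, so this
map is an isomorphism at $z$.
\end{proof}

\begin{Lem}\label{Lead}
Let $\Y\subset X\times Z$ be a subvariety and $\G$ a coherent $\O_\Y$-module of
generic rank $e\ge0$.

{\rm i)} If $\Y=Y\times Z$, put $k:=\dim Y$. Then $\dim\xi_\tau(\G)\le k$ and
$\xi_\tau(\G)_{(k)}=\delta_\tau(\G_y)[Y]$ for general $y\in Y$.

{\rm ii)} If $\Y$ is not constant, put $k:=\dim\Y-\dim Z+1$. Either $\xi_\tau$
vanishes on all $\O_\Y$-modules, or $\dim\xi_\tau(\G)\le k$ and
$\xi_\tau(\G)_{(k)}=e\,c(\Y)$ for a non-zero pseudoeffective class $c(\Y)$. The
second case occurs if $p(\Y)=Z$.
\end{Lem}

\begin{proof}
i) $Rq_*(\G\otimes p^*\zeta_\tau)$ is a real combination of $\O_Y$-modules. Its
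generic rank is $\chi(\G_y\otimes\zeta_\tau)$.

ii) If $p(\Y)$ has codimension at least two, (\ref{xi}) gives $\xi_\tau(\G)=0$. If
$p(\Y)$ is a divisor $D$, it gives $\xi_\tau(\G)=(\gamma\cdot D)[\G_z]$ for general
$z\in D$. This settles both cases.

Let $p(\Y)=Z$. The formula holds with $c(\Y)=q_*([\Y]\cdot p^*\gamma)$. Let
$\alpha$ be a class of codimension $k$ which is non-negative on effective cycles.
Choose a smooth projective modification $Z'\to Z$ over which the strict transform
$\Y'$ of $\Y$ is flat. The divisor class $p_*(q^*\alpha\cdot[\Y'])$ on $Z'$ is nef,
because the preimage in $\Y'$ of any curve is an effective $k$-cycle. Its
push-forward $p_*(q^*\alpha\cdot[\Y])$ is therefore pseudoeffective, and
$\alpha\cdot c(\Y)\ge0$. By duality of cones, $c(\Y)$ is pseudoeffective.

Embed $X$ by $\O_X(1)$. For general linear subspaces $\Pi$ of codimension $k$, the
divisors $D_\Pi:=p_*[\Y\cap(\Pi\times Z)]$ are effective and linearly equivalent,
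and $\gamma\cdot D_\Pi=H^k\cdot c(\Y)$. As $\Y$ is not constant,
$\dim q(\Y)\ge k$. So the irreducible variety of triples $(x,z,\Pi)$ with
$(x,z)\in\Y$ and $x\in\Pi$ dominates the Grassmannian. Given a divisor $D_0$, the
triples for which $z\notin D_0$ and $x$ is isolated in $\Pi\cap\Y_z$ form a
non-empty open subset. Hence the general $D_\Pi$ has a component outside $D_0$.
This shows $\dim|D_\Pi|>0$, and so $H^k\cdot c(\Y)>0$.
\end{proof}

Every sheaf has a filtration whose factors are modules over the irreducible
components of its support. So the lemma gives:
\begin{equation}\label{Small}
\dim\operatorname{supp}\G<k+\dim Z\ \Longrightarrow\
\dim\xi_\tau(\G)\le k\text{ and $\xi_\tau(\G)_{(k)}$ is pseudoeffective.}
\end{equation}
In the next lemma, a normal variety takes the place of $X$. The definition of
$W_m$ and the first statement of (d) carry over to this case.

\begin{Lem}\label{Refl}
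Let $(Y,\O_Y(1))$ be a normal polarized projective variety of dimension $k\ge1$.
Let $\G$ be a torsion free sheaf on $Y\times Z$ such that $\G_y$ is balanced for
very general $y$. Then the polynomial $f(m):=\delta_\tau(Rp_*\G(m))$ has degree at
most $k-1$, and its coefficient of $m^{k-1}$ is not positive. If this coefficient
is zero and $\G$ is reflexive, then all $W_m(\G)$ are balanced.
\end{Lem}

\begin{proof}
$f$ is the Hilbert polynomial of $Rq_*(\G\otimes p^*\zeta_\tau)$, which has generic
rank zero. Restriction to sufficiently many very general points $y$ embeds
$W_m(\G)$ into a sum of sheaves $\G_y$. So $W_m(\G)$ is of type $\le\tau$, and
$f(m)\le0$ for $m\gg0$. This proves the first assertion.

For the second, we use induction on $k$. If $k=1$, then $f=0$, so $\G$ is balanced
and (d) applies. Let $k\ge2$ and fix $m$. Dualizing a presentation of $\G^\vee$
gives an exact sequence $0\to\G\to\mathcal A\to\mathcal B$ with sums
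$\mathcal A,\mathcal B$ of line bundles $\O_Y(l)\boxtimes L$. By the
Enriques--Severi--Zariski lemma, $H^0(\O_Y(-a))=H^1(\O_Y(-a))=0$ for $a\gg0$.
Consequently,
\[
p_*\G(m-a)=R^1p_*\G(m-a)=0\qquad\text{for }a\gg0.
\]
A very general $D\in|\O_Y(a)|$ is a normal variety, and $D\times Z$ contains no
associated point of the cokernel of $\mathcal A\to\mathcal B$. So the sequence
stays exact on $D\times Z$, and $\G|_{D\times Z}$ is reflexive. Its polynomial
$f(x)-f(x-a)$ has no term of degree $\ge k-2$. By induction,
$W_m(\G)=W_m(\G|_{D\times Z})$ is balanced.
\end{proof}

\subsection*{The central positivity theorem}

\begin{Thm}\label{Pos}
Let $\G$ be a coherent sheaf on $X\times Z$.

{\rm i)} If $\G$ is of type $>\tau$, then $\xi_\tau(\G)\succeq0$.

{\rm ii)} If $\G$ is of type $\le\tau$, then $-\xi_\tau(\G)\succeq0$, with equality
if and only if $\G$ is balanced.
\end{Thm}

\begin{proof}
i) List the irreducible components $\Y_1,\dots,\Y_l$ of the support, with
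repetitions and with the constant ones first, so that the product of their ideals
$I_j$ annihilates $\G$. Then $\xi_\tau(\G)=\sum\xi_\tau(\G_j)$ for the
$\O_{\Y_j}$-modules
\[
\G_j:=I_1\cdots I_{j-1}\G\,/\,I_1\cdots I_j\G .
\]
If $\Y_j$ is constant, then $I_1\cdots I_{j-1}$ comes from $X$. By (a), the sheaf
$(\G_j)_y$ is then of type $>\tau$. So $\delta_\tau((\G_j)_y)\ge0$, with strict
inequality if $\G_j$ has positive generic rank. Discard the components on which
$\xi_\tau$ vanishes identically. If none remains, $\xi_\tau(\G)=0$. Otherwise, let
$k$ be the largest number which Lemma~\ref{Lead} attaches to a remaining one. All
$\xi_\tau(\G_j)$ have dimension at most $k$ and a pseudoeffective component in
$N_k(X)$. One of these components is non-zero, since every irreducible component
of the support carries some $\G_j$ of positive generic rank.

ii) The statement on equality is contained in (b) and (d). An associated
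subvariety $\Y$ of $\G$ yields an $\O_\Y$-submodule $\G'\subset\G$ of positive
generic rank. As $W_m(\G')$ is torsion free, $p(\Y)=Z$. Now (b) and
Lemma~\ref{Lead} ii) show that $\Y$ is constant. We argue by induction on
$\dim q(\operatorname{supp}\G)$.

\smallskip
\emph{Step 1: reduction to a torsion free sheaf.} Let $Y\times Z$ be an associated
subvariety which is minimal for inclusion. The subsheaf $\G'\subset\G$ annihilated
by the ideal of $Y$ is a non-zero torsion free $\O_{Y\times Z}$-module. Equations
for $Y$ embed $\G/\G'$ into some $\G(m)^{\oplus N}$, so $\G/\G'$ is again of type
$\le\tau$. The process can be repeated, and it stops because $\G$ is noetherian.
We may thus assume that $\G$ is torsion free on $Y\times Z$. Put $k:=\dim Y$.

\smallskip
\emph{Step 2: reduction to a normal variety.} Let $\tilde Y\to Y$ be the
normalization, $\mathfrak c$ its conductor, and
$\tilde\G:=\O_{\tilde Y}\cdot\G$, formed inside the generic stalk. Then
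$\mathfrak c\tilde\G\subset\G\subset\tilde\G$. A non-zero section of
$\mathfrak c(m)$ embeds $\tilde\G$ into $\G(m)$, so $\tilde\G$ is of type
$\le\tau$. Let $\G'\subset\tilde\G$ be the preimage of
$(\tilde\G/\mathfrak c\tilde\G)^{>\tau}$. By (a) and (c), it is an
$\O_{\tilde Y\times Z}$-module. We have
\[
-\xi_\tau(\G)=-\xi_\tau(\G')+\xi_\tau\bigl(\G'/(\G\cap\G')\bigr)
-\xi_\tau\bigl(\G/(\G\cap\G')\bigr).
\]
The second summand is $\succeq0$ by i). The third is $\succeq0$ by induction,
because $\G/(\G\cap\G')\subset\tilde\G/\G'$ is of type $\le\tau$ and has smaller
support. So it suffices to treat $\G'$. From now on, $Y$ is a normal variety with
a finite morphism to $X$, and direct images under this morphism are suppressed.

\smallskip
\emph{Step 3: the component of dimension $k$.} It equals $\delta_\tau(\G_y)[Y]$,
and $\delta_\tau(\G_y)\le0$ by (b). We are done unless $\delta_\tau(\G_y)=0$ and
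$k\ge1$, so assume this. We claim that $\G_y$ is balanced for very general $y$.
The relative Quot scheme of $\G$ over $Y$ has countably many components. If the
claim fails, a component parametrizing destabilizing quotients dominates $Y$.
Hence there are a finite surjection $g\colon Y_1\to Y$ of varieties and a subsheaf
$\F\subset g^*\G/\text{torsion}$ with $\delta_\tau(\F_y)>0$ for general
$y\in Y_1$. An embedding $g_*\O_{Y_1}\subset\O_Y(m)^{\oplus N}$ induces
$g_*\F\subset\G(m)^{\oplus N}$. So $g_*\F$ is of type $\le\tau$, whereas
$\xi_\tau(g_*\F)\succ0$ by Lemma~\ref{Lead} i). This contradicts (b).

\smallskip
\emph{Step 4: the component of dimension $k-1$.} This step is a variant of
Moriwaki's relative Bogomolov inequality \cite{Mo}. Choose a birational morphism
$\pi\colon Y'\to Y$ from a projective manifold such that the strict transform
$\G'$ of $\G$ is flat over $Y'$. Let $D$ be the first Chern class of the rank zero
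class $Rq_*(\G'\otimes p^*\zeta_\tau)$ on $Y'$. As $\pi$ is an isomorphism over the
complement of a subset of codimension two, $\xi_\tau(\G)_{(k-1)}$ is the image of
$D$ in $N_{k-1}(X)$.

Let $C\to Y'$ be a smooth projective curve through a very general point. The
pull-back of $\G'$ to $C\times Z$ is torsion free. By base change, its polynomial
in Lemma~\ref{Refl} is the constant $D\cdot C$, so $D\cdot C\le0$. A real divisor
class which is non-negative on all curves through very general points is
pseudoeffective \cite{BDPP}. Hence $-\xi_\tau(\G)_{(k-1)}$ is pseudoeffective, and
we are done unless it is zero.

\smallskip
\emph{Step 5: the remaining components.} Assume $\xi_\tau(\G)_{(k-1)}=0$. Let
$\mathcal R$ be the reflexive hull of $\G$ on $Y\times Z$, and put
$\mathcal Q:=\mathcal R/\G$. The support of $\mathcal Q$ has codimension at least
two in $Y\times Z$. So $\mathcal R_y$ is balanced for very general $y$, and
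$\xi_\tau(\mathcal R)_{(k-1)}=\xi_\tau(\mathcal Q)_{(k-1)}$ has non-negative degree
by (\ref{Small}). Lemma~\ref{Refl} shows that this degree is zero and that
$\mathcal R$ is balanced. The sheaf $\mathcal Q/\mathcal Q^{>\tau}$ is of type
$\le\tau$ and a quotient of $\mathcal R$, so it is balanced as well. By (d) and i),
\[
-\xi_\tau(\G)=\xi_\tau(\mathcal Q)=\xi_\tau(\mathcal Q^{>\tau})\succeq0.\qedhere
\]
\end{proof}

\subsection*{Proof of Theorem~\ref{Key}}

We first construct a filtration $0=\E^0\subset\dots\subset\E^l=\E$ by saturated
sub-representations, with non-zero factors $\G^j$, and numbers
$\tau_1>\dots>\tau_l$, such that
\begin{equation}\label{Filt}
\G^j_i\text{ is of type }\le\tau_j\quad\text{and}\quad
\dim\xi_{\tau_j}(\G^j_i)<d\qquad\text{for all }i,j.
\end{equation}
A finite linear projection turns the $\E_i$ into torsion free sheaves on
$\mathbb P^d\times Z$, and these embed into some $(\O(a)\boxtimes L)^{\oplus N}$.
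So the slopes of the subsheaves of all the $W_m(\E_i)$ have a finite supremum
$\tau_1$, and the $\E_i$ are of type $\le\tau_1$.

For $\tau<\tau_1$, the $\E_i^{>\tau}$ form a non-zero sub-representation, by (a)
and (c). Its saturation decreases with $\tau$, so it equals a fixed $\E^1$ for all
$\tau$ close to $\tau_1$. For these $\tau$, the class $\xi_\tau(\E^1_i)_{(d)}$ is
pseudoeffective. This follows from Theorem~\ref{Pos} i) for $\E_i^{>\tau}$ and
from (\ref{Small}) for $\E^1_i/\E_i^{>\tau}$. By continuity,
$\xi_{\tau_1}(\E^1_i)_{(d)}$ is pseudoeffective, so it vanishes by (b).

Repeat the construction with $\E/\E^1$ to obtain $\E^2$ and $\tau_2$, and so on. By
(\ref{xi}), we have
$\xi_{\tau_1}(\E^2_i)_{(d)}=(\tau_2-\tau_1)[\G^2_{i,z}]_{(d)}$. Since $\E^2_i$ is of
type $\le\tau_1$, this forces $\tau_2\le\tau_1$. Merging steps with equal $\tau_j$
gives (\ref{Filt}).

For general $z$, we obtain the decomposition
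\[
\xi_0(\E)=\tau_l[\E_z]+\sum_{j<l}(\tau_j-\tau_{j+1})[\E^j_z]
+\sum_{j\le l}\xi_{\tau_j}(\G^j).
\]
The function $\vt$ vanishes on the first term. It is negative on each term of the
first sum, by stability. It is non-positive on each term of the second sum, by
(\ref{Filt}) and Theorem~\ref{Pos} ii). Thus $\vt(\xi_0(\E))\le0$.

Suppose that equality holds. Then $l=1$, and all $\E_i$ are balanced for
$\tau=\tau_1$. Let $z_0$ and $z$ be very general, so that Lemma~\ref{Rank} applies
at both points to all finite sums of sheaves $W_m(\E_i)$. For $m'\gg m\gg0$, choose
presentations $\O_X(-m')^{\oplus b_i}\to\O_X(-m)^{\oplus a_i}\to\E_{i,z_0}\to0$ and
generators of the $T_a(m'-m)$. A homomorphism $\E_{z_0}\to\E_z$ is an element of
$\bigoplus_iH^0(\E_{i,z}(m))^{\oplus a_i}$ which respects the relations and
commutes with the arrows. These are linear conditions with values in the spaces
$H^0(\E_{i,z}(m'))$. So $\Hom(\E_{z_0},\E_z)$ is the kernel at $z$ of a
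homomorphism
\[
\bigoplus_iW_m(\E_i)^{\oplus a_i}\longrightarrow
\bigoplus_iW_{m'}(\E_i)^{\oplus c_i}
\]
which does not depend on $z$. By Lemma~\ref{Rank}, the kernel has the same
dimension at $z$ as at $z_0$, where it contains the identity. A non-zero
homomorphism between stable representations is an isomorphism, so
$\E_z\cong\E_{z_0}$.\qed

\section{Proof of the main results}

Until the last subsection, $\vt$ is ample.

\subsection*{Boundedness}

We prove Theorem~\ref{Bound}. By Maruyama's theorem \cite[Theorem 3.3.7]{HL}, it
suffices to bound the maximal slope of each $E_i$ for some polarization.

\smallskip
b) For real divisor classes, put $(x,y):=xyH^{n-2}$. By the Hodge index theorem,
this form is negative definite on $H^\perp$. We need the inequality
\begin{equation}\label{Energy}
(y,H)(y,\beta_i)>\tfrac12(H,\beta_i)(y,y)\qquad\text{for }y\ne0,
\end{equation}
known in Lorentzian geometry as the dominant energy condition. To check it, rescale
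so that $(H,H)=1$ and $\beta_i=H+b$, and write $y=sH+u$, with $b,u\in H^\perp$. For
the euclidean product $\langle\,,\rangle=-(\,,)$ on $H^\perp$, we have $|b|<1$. The
difference of the two sides is $\frac12(s^2+|u|^2)-s\langle u,b\rangle$, which is
positive.

Suppose there is a sequence of semistable representations of class $v$ along which
the largest absolute value $R$ of a Harder--Narasimhan slope of the $E_i$ tends to
infinity. Let $G_{ij}$ be the Harder--Narasimhan factors of $E_i$. We may assume
that their number and their ranks $r_{ij}$ are constant. Put
$x_{ij}:=c_1(G_{ij})/r_{ij}$. Bogomolov's inequality \cite[Theorem 7.3.1]{HL} gives
\[
\sum_jr_{ij}(x_{ij},x_{ij})\ge2\ch_2(E_i)H^{n-2}.
\]
The right hand side is fixed, and $|(x_{ij},H)|\le R$. By the Hodge index theorem,
the $x_{ij}/R$ are therefore bounded. We may assume that they converge to classes
$y_{ij}$. These are not all zero, and
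\[
\sum_jr_{ij}y_{ij}=0,\qquad\sum_jr_{ij}(y_{ij},y_{ij})\ge0\qquad\text{for all }i.
\]

Let $\lambda_1>\dots>\lambda_l$ be the distinct values of the $(y_{ij},H)$. Let
$F^k_i\subset E_i$ be the step of the filtration made up of the $G_{ij}$ with
$(y_{ij},H)\ge\lambda_k$. Each $T_a$ is a quotient of some
$\O_X(-m)^{\oplus N}$, and the gap between the slopes in $F^k$ and those in $E/F^k$
tends to infinity. So $F^k$ is eventually a sub-representation. Hence $\vt(w)\le0$
for
\[
w:=\lambda_l[E]+\sum_{k<l}(\lambda_k-\lambda_{k+1})[F^k].
\]
On the other hand, $w_i=\sum_j(y_{ij},H)[G_{ij}]$ has rank zero. It vanishes if all
$y_{ij}$ at the vertex $i$ do. At every other vertex, (\ref{Energy}) gives
\[
\lim\frac{\alpha_i\cdot c_1(w_i)}R=\sum_jr_{ij}(y_{ij},H)(y_{ij},\beta_i)>0 .
\]
By (A2), we eventually have $\vt(w)>0$, a contradiction.

\smallskip
a) On a surface, the $\alpha_i$ are ample, so b) applies. On a curve, the same
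proof works without Bogomolov's inequality. The $y_{ij}$ are then real numbers, and
the last limit is a positive multiple of $\sum_jr_{ij}y_{ij}^2$.

\smallskip
c) This is the argument of \cite[Theorem 4.1]{Sch1}. Extend a non-zero subsheaf
$F\subset E_i$ to a sub-representation, taking $E_j$ at the other vertices which
can be reached from $i$, and $0$ elsewhere. For
$w:=[F]-(\rk F/\rk E_i)v_i$, semistability gives
$\vt_i(w)\le\#V\cdot C\,\vt_i(\O_H)$. By (A2), this bounds the $H_i$-slope of
$F$.\qed

\subsection*{Destabilizing sub-representations}

The weight of one vertex may be infinitely small compared with that of another, as
already happens in \cite{Sch1}. Destabilizing sub-representations then need not be
bounded. We show that bounded ones suffice.

Let $E$ be a torsion free representation on $X_\kappa$, let $I\subset V$, and let
$F_i\subset E_i$, $i\in I$, be saturated subsheaves. Consider the
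sub-representations of the generic fibre of $E$, over arbitrary extension fields of
$\kappa(X)$, which agree with $F_i$ at all $i\in I$. Let $\Delta\subset\R^V$ be the
convex hull of their rank vectors. The uniqueness argument below is the usual one
for Harder--Narasimhan polytopes \cite{BKT}.

\begin{Lem}\label{Extr}
Each vertex of $\Delta$ is the rank vector of a unique saturated
sub-representation $G\subset E$ with $G_i=F_i$, $i\in I$. We call these $G$
\emph{extremal}. If $E$ and the $F_i$ vary in a bounded family, so do the extremal
sub-representations.
\end{Lem}

\begin{proof}
The sub-representations under consideration with a given rank vector $\rho$ are the
points of a projective $\kappa(X)$-scheme $\mathrm{Gr}_\rho$. Let $\rho$ be a
vertex, and take two points over the same field. The rank vectors of their sum and
their intersection lie in $\Delta$ and have mean $\rho$. So both equal $\rho$, and
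the points coincide. Thus $\mathrm{Gr}_\rho$ has a single geometric point. In
characteristic zero this point is rational, and it defines $G$.

For a family over an integral scheme $S$ of finite type, apply this over the
function field of $S$. The extremal sub-representations spread out to saturated
sub-representations of the fibres over a dense open subset of $S$. The schemes
$\mathrm{Gr}_\rho$ which are empty at the generic point are empty over a dense open
subset of $X\times S$. So, after shrinking $S$, the polytope is constant, and we
have found all extremal sub-representations. Noetherian induction finishes the
proof.
\end{proof}

We combine this with an estimate. Let $F^\nu$ be subsheaves of fixed rank in
members of a bounded family of torsion free sheaves, and let $w^\nu$ be a bounded
sequence in $N(X)$ of the same rank. Then, for each $i$,
\begin{equation}\label{Drop}
\deg F^\nu\to-\infty\quad\Longrightarrow\quad
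\vt_i(w^\nu)>\vt_i(F^\nu)\ \text{ for }\nu\gg0.
\end{equation}
Indeed, $aH-c_1(F^\nu)$ is effective for a fixed $a$, and
$\alpha_i\ge\varepsilon H^{n-1}$ on effective divisors for some $\varepsilon>0$. So
$\alpha_i\cdot c_1(F^\nu)\to-\infty$, and (A2) applies.

Call a sub-representation $F$ \emph{$c$-bounded} if it is saturated and
$\deg F_i\ge-c$ for all $i$. In a bounded family of torsion free representations,
these form a bounded family, by Grothendieck's lemma \cite[Lemma 1.7.9]{HL}.

\begin{Prop}\label{Dom}
For every bounded family of torsion free representations $E$ over an algebraically
closed field, there is a constant $c$ with the following property. If
$F\subset E$ is not $c$-bounded, then $\vt(G)>\vt(F)$ for some $c$-bounded
$G\subset E$.
\end{Prop}

\begin{proof}
By (A1), saturating a non-saturated $F$ increases $\vt$ strictly. So, if the
assertion fails, there is for each $c=\nu\in\mathbb N$ a saturated counterexample
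$F^\nu\subset E^\nu$. Pass to a subsequence with constant rank vector, such that
$\deg F_i^\nu$ is bounded for $i$ in a set $I\subsetneq V$ and tends to $-\infty$
for $i\notin I$. The extremal sub-representations for $E^\nu$ and
$(F^\nu_i)_{i\in I}$ are bounded, by Lemma~\ref{Extr}. Some convex combination
$w^\nu$ of their classes has the same rank vector as $F^\nu$, and
$w^\nu_i=[F^\nu_i]$ for $i\in I$. By (\ref{Drop}), $\vt(w^\nu)>\vt(F^\nu)$ for large
$\nu$. So $\vt(G)>\vt(F^\nu)$ for an extremal $G$. For large $\nu$, this $G$ is
$\nu$-bounded, a contradiction.
\end{proof}

The proposition has three consequences.
\begin{enumerate}
\item Semistability and stability are open in flat families. Indeed, over a base of
finite type with torsion free fibres, each of them fails exactly on the image of
finitely many projective Quot schemes.
\item The Jordan--H\"older factors of a bounded family of semistable
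representations are bounded, since sub-representations with $\vt=0$ are
$c$-bounded.
\item On the sub-representations of a torsion free $E$, the function $\vt$ has a
maximum. Those attaining it are saturated and closed under sums and intersections.
Let $E^+$ be the smallest one. Then $\vt>0$ on the non-zero quotients of $E^+$, and
$\vt\le0$ on the sub-representations of $E/E^+$. Hence every homomorphism $E\to F$
maps $E^+$ into $F^+$. By Galois descent, $E^+$ is defined over any field of
definition of $E$.
\end{enumerate}

\subsection*{Semistable reduction}

We need a version of Langton's theorem \cite{La}. For sheaves and degree functions
with non-discrete values, compare Toma \cite{To}.

\begin{Prop}\label{Lang}
Let $R\supset\C$ be a discrete valuation ring with fraction field $K$. A semistable
representation $E$ on $X_K$ whose Hitchin invariants lie in $\B(R)$ extends to an
$R$-flat family with semistable special fibre.
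\end{Prop}

\begin{proof}
Let $\varpi$ be a uniformizer and $\kappa$ the residue field.

\smallskip
\emph{A first extension.} Let $O$ be the local ring of $X_R$ at the generic point
of $X_\kappa$. Trivialize the $T_a$ on an open subset of $X$. The generic fibre of
$E$ is then given by finitely many matrices over $K(X)$, among which we count the
projections to the vertices. The traces of all words in these matrices are
polynomials over $\mathbb Q$ in the traces of the words of length at most $r^2$
\cite{Pr,Ra}, so they lie in $O$. The matrices generate a semisimple algebra of
endomorphisms of the sum of the composition factors. Its trace form is
non-degenerate, so the $O$-subalgebra which they generate is a finite $O$-module.
Hence each composition factor contains an invariant lattice. Split the composition
series at each vertex and rescale these lattices by suitable powers of $\varpi$.
This gives an invariant $O$-lattice in the generic fibre.

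The local sections of $E$ lying in this lattice form a representation $\E$ on
$X_R$. It is coherent, being contained in $\varpi^{-N}$ times the double dual of any
coherent extension. It is $R$-flat, and its special fibre $E_0$ is torsion free.

\smallskip
\emph{Modifications.} We look for the desired family between $\E$ and some
$\varpi^{-l}\E$, so we may assume $R=\kappa[[\varpi]]$. Regard
$U_l:=\varpi^{-l}\E/\E$ as a torsion free representation on $X_\kappa$. By
functoriality, $U_l^+\subset U_{l+1}^+$ and $\varpi U_{l+1}^+\subset U_l^+$. If
$U_l^+=U_{l+1}^+$, let $\E'\subset\varpi^{-l}\E$ be the preimage of $U_l^+$. Its
special fibre $\varpi^{-1}\E'/\E'$ has class $[E]$ and lies in
$U_{l+1}/U_{l+1}^+$, so it is semistable.

Assume that this never happens. Then $U_{l+1}^+\not\subset U_l$ for all $l$. Put
$S_j:=U_j\cap\bigcup_lU_l^+$ and $F^j:=S_j/S_{j-1}$. Multiplication by $\varpi^j$
identifies the $F^j$ with a decreasing chain of non-zero sub-representations of
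$E_0$. Given $j$, choose $l$ with $S_j\subset U_l^+$. Then $S_j$ and $S_{j-1}$ are
the kernels of $\varpi^j$ and $\varpi^{j-1}$ on $U_l^+$. So the quotient
$\varpi^{j-1}U_l^+/\varpi^jU_l^+$ of $U_l^+$ has class $[F^j]$, and
\begin{equation}\label{Destab}
\vt(F^j)>0\qquad\text{for all }j.
\end{equation}

The rank vector of $F^j$ is eventually a constant $\rho$. Let $I$ be the set of
vertices at which $\deg F^j_i$ is bounded below, and hence eventually constant. The
torsion free representations $P_j:=U_j/S_j$ form an increasing chain, and
$P_j/\varpi P_j=E_0/F^j$. So the kernels of $\varpi$ on the $P_j$ form an increasing
chain with classes $[E_0/F^j]$. At a vertex $i\in I$, its members eventually agree
in codimension one. They then lie in a common double dual, and the chain stops.
Therefore, $F^j_i$ is eventually constant for $i\in I$.

\smallskip
\emph{The contradiction.} Choose $j_0$ such that the ranks of $F^j$ and the sheaves
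$F^j_i$, $i\in I$, are constant for $j>j_0$. The sub-representation
\[
S'_j:=\varpi^{j_0}S_{j+j_0}\subset U_j\cong\E/\varpi^j\E
\]
has graded pieces $F^{j_0+1},\dots,F^{j_0+j}$ for the filtration by the $U_k$. So
the quotients $U_j/S_j'$ are flat over $R/\varpi^j$ and compatible with reduction,
both at the vertices in $I$ and over the generic point of $X_\kappa$. For $i\in I$,
they define an $R$-point of a Quot scheme, and hence a subsheaf of $E_i$ with class
$[F_i^{j_0+1}]$. Let $F_i$ be its saturation. Over the generic point, they define a
sub-representation over the field $\kappa(X)((\varpi))\supset K(X)$ which has rank
vector $\rho$ and agrees with the $F_i$, $i\in I$.

By Lemma~\ref{Extr}, some convex combination $w$ of classes of
sub-representations of $E$ has rank vector $\rho$ and satisfies $w_i=[F_i]$ for
$i\in I$. For large $j$, we have $\vt_i(w_i)\ge\vt_i(F^j_i)$, by (A1) if $i\in I$
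and by (\ref{Drop}) otherwise. Now (\ref{Destab}) gives $\vt(w)>0$, which
contradicts the semistability of $E$.
\end{proof}

\subsection*{The moduli space}

Assume boundedness. The stack of all representations is affine over the product of
$\#V$ copies of the stack of coherent sheaves. The semistable representations of
class $v$ form an open substack $\mathfrak M$ of finite type with affine diagonal.
By \cite[Theorem A and \S5]{AHH}, such a stack has a separated good moduli space if
it is $\Theta$-reductive and S-complete. These conditions say that families extend
uniquely over the closed point $0$ of the stacks $\Theta_R$ and
$\overline{\mathrm{ST}}_R$ of that paper, for discrete valuation rings $R$
essentially of finite type over $\C$. They hold for coherent sheaves and are
inherited under affine morphisms \cite[\S\S3, 7]{AHH}. So we only have to see that
the fibre $\bigoplus_kG_k$ over $0$ is semistable.

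For $\Theta_R$, this fibre is the graded object of a filtration of a semistable
special fibre. The filtration is the limit of a filtration of the generic fibre on
whose terms $\vt$ vanishes. For $\overline{\mathrm{ST}}_R$, it is the graded object
of filtrations of two semistable special fibres, whose terms have the classes
$\sum_{k\ge l}[G_k]$ and $\sum_{k<l}[G_k]$, respectively. On both classes $\vt$ is
non-positive, and their sum is $v$, so $\vt$ vanishes on both. In either case, all
$G_k$ are semistable.

We obtain a separated good moduli space $\M$ of finite type. It is universal for
morphisms to algebraic spaces, and its closed points correspond to the closed points
of $\mathfrak M$ \cite{Al}. These are the polystable representations. Indeed, every
semistable representation degenerates to the sum of its Jordan--H\"older factors. A
polystable one has no other semistable degeneration, by semicontinuity of
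$\dim\Hom(G,-)$ for its stable summands $G$. The stable locus is open and a union of
fibres of $\mathfrak M\to\M$, so its image is an open subspace and a coarse moduli
space for it. Finally, $\M\to\B$ is proper, by Proposition~\ref{Lang}.

Statements i)--iv) of Theorem~\ref{Main} will therefore follow once we have found a
line bundle on $\M$ which is ample over $\B$.

For the converse in Theorem~\ref{Main}, openness shows that countably many families
of finite type exhaust the semistable representations. Their constructible images
cover the closed points of $\M$. As $\C$ is uncountable, finitely many of them
suffice. By ii) and consequence~2 above, the Jordan--H\"older factors of all
semistable representations of class $v$ are bounded. So are their extensions of
class $v$.

\subsection*{Projectivity}

We treat Theorems~\ref{Main} and~\ref{Pure} together. In the first case, let $d=n$
and let $\M_0$ be the fibre of $\M$ over $0\in\B$. In the second, let $\vt$ be given
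by (\ref{MPTf}) and let $\M_0=\M$ be the good moduli space. In both cases, $\M_0$ is
a proper algebraic space, and $\vt$ satisfies the hypothesis of Theorem~\ref{Key}.

Let $\Lambda\subset N(X)^V$ be spanned by the classes of the stable summands of the
polystable objects of class $v$. Choose $u^1,\dots,u^b\in K_0(X)^V$ such that the
forms $\theta_j(w):=\sum_i\chi(w_i\otimes u^j_i)$ are a basis of the annihilator of
$\Lambda$. The automorphism groups of polystable objects act trivially on the
determinant line bundles $\bigotimes_i\det Rp_*(\E_i\otimes q^*u_i^j)$. Hence these
descend to line bundles $L_j$ on $\M$ \cite[Theorem 10.3]{Al}.

For a morphism $g\colon Z\to\M_0$ from a projective manifold and
$\gamma\in N_1(Z)$, define
\[
\bar\xi(\gamma)\in N(X)^V/\Lambda\qquad\text{by}\qquad
\theta_j(\bar\xi(\gamma))=g^*L_j\cdot\gamma,\quad j=1,\dots,b .
\]
On $N(X)^V/\Lambda$, we consider the function
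\[
\tilde\vt(w):=\Bigl(-\sum_iH^{d+1}\cdot(w_i)_{(d+1)},\ \vt(w)\Bigr),
\]
again with the lexicographic order. Its first entry is zero if $d=n$.

\begin{Prop}\label{Neg}
If $g$ is generically finite onto its image and $\gamma\ne0$ is movable, then
$\tilde\vt(\bar\xi(\gamma))<0$.
\end{Prop}

\begin{proof}
We use induction on $\dim Z$. We may replace $Z$ by a smooth projective generically
finite cover and $\gamma$ by its pull-back, which is movable. So we may assume that
$g$ is induced on a dense open subset by a direct sum of families $\E^{(k)}$ of
stable objects.

\smallskip
\emph{First case: $\gamma$ is not strictly movable.} Then $\dim Z\ge2$. We move
$\gamma$ into a fibre, in the spirit of \cite{DJV}. Take a pencil of divisors of
degree zero on $\gamma$. Resolve it by $\sigma\colon\tilde Z\to Z$, and let
$\pi\colon\tilde Z\to C$ be its Stein factorization. Then $\gamma\cdot\sigma_*D=0$
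for all divisors $D$ contained in fibres of $\pi$. Let $Z'$ be a very general fibre.

Suppose that a line bundle $L$ on $Z$ is big on $Z'$. As there are only countably
many numerical classes, it is then big on the generic fibre. So a positive multiple
of $\sigma^*L$ is effective modulo divisors in fibres, and $\gamma\cdot L\ge0$. By
approximation, $\gamma$ is non-negative on every real divisor class whose pull-back
to $Z'$ is pseudoeffective. Thus $\gamma$ defines a linear form on the space of
these pull-backs and their linear combinations, that is, on the image of all divisor
classes of $Z$, and this form is non-negative on pseudoeffective classes. The image
contains a big class. By the Hahn--Banach theorem, the form extends to a movable
class $\gamma'$ on $Z'$. Then $\sigma_*\gamma'=\gamma$, and the induction hypothesis
applies to $(Z',\gamma')$.

\smallskip
\emph{Second case: $\gamma$ is strictly movable.} We apply semistable reduction to
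the $\E^{(k)}$ along the finitely many divisors where they are not defined. For
Theorem~\ref{Pure}, this is the result quoted from \cite{MPT}. For
Theorem~\ref{Main}, closed paths act nilpotently because $g$ maps to $\M_0$. So the
Hitchin invariants of each summand vanish, and Proposition~\ref{Lang} applies.

We get flat families of semistable objects over an open subset $U\subset Z$ whose
complement has codimension at least two. Their sum induces $g|_U$, since $\M$ is
separated. Extend them to coherent sheaves on $X\times Z$ without new associated
points. If $d=n$, take the direct images, so that the arrows extend as well. First
Chern classes on $Z$ are determined on $U$, so (\ref{xi}) gives
\[
\bar\xi(\gamma)\equiv\sum_k\xi_0(\E^{(k)})\mod\Lambda .
\]
The associated subvarieties of $\E^{(k)}$ dominate $Z$ and have dimension
$d+\dim Z$. If one of them is not constant, the first entry of
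$\tilde\vt(\xi_0(\E^{(k)}))$ is negative, by Lemma~\ref{Lead}. Otherwise, this entry
is zero and Theorem~\ref{Key} applies. Hence $\tilde\vt(\bar\xi(\gamma))\le0$, and
equality would force $g$ to be constant.
\end{proof}

It remains to pass from $\tilde\vt$ to a single linear form. Fix a norm on
$N(X)^V/\Lambda$. For an integral curve $C\subset\M_0$, Proposition~\ref{Neg},
applied to the normalization, shows $\bar\xi(C)\ne0$. Let $\Sigma$ be the closure of
the set of all unit vectors $\bar\xi(C)/\|\bar\xi(C)\|$.

We claim that $\tilde\vt<0$ on $\Sigma$. Let $w\in\Sigma$ be the limit for a sequence
of curves $C_\nu$. Choose a minimal closed subset $Y\subset\M_0$ which contains
$C_\nu$ for infinitely many $\nu$, and keep only these terms. Then $Y$ is
irreducible. By Chow's lemma and resolution of singularities, there is a birational
morphism $Z\to Y$ from a projective manifold. By minimality of $Y$, almost all
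$C_\nu$ have strict transforms in $Z$, and any divisor contains these for only
finitely many $\nu$. Divide their classes by their degrees for an ample divisor on
$Z$. A subsequence then converges to a movable class $\gamma\ne0$. By
Proposition~\ref{Neg}, $\tilde\vt(\bar\xi(\gamma))<0$. In particular,
$\bar\xi(\gamma)\ne0$, so $w$ is a positive multiple of $\bar\xi(\gamma)$. This
proves the claim.

Write $-\tilde\vt=(f_1,\dots,f_l)$ and $\Sigma_j:=\Sigma\cap\{f_1=\dots=f_j=0\}$.
Then $\Sigma_l$ is empty, and $f_j\ge0$ on $\Sigma_{j-1}$. If a linear form $\theta$
is positive on $\Sigma_j$, then $\theta+cf_j$ is positive on the compact set
$\Sigma_{j-1}$ for $c\gg0$. By descending induction, some linear form $\theta$ is
positive on $\Sigma$. This is an open condition, so we may take
$\theta=\sum a_j\theta_j$ with integers $a_j$. For $L:=\bigotimes L_j^{a_j}$, there
is then an $\varepsilon>0$ with
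\[
L\cdot C\ge\varepsilon\|\bar\xi(C)\|\qquad\text{for all integral curves }
C\subset\M_0 .
\]

Let $Y\subset\M_0$ be an integral closed subspace of positive dimension, and let
$g\colon Z\to Y$ be a birational morphism from a projective manifold. By the triangle
inequality and continuity, $g^*L\cdot\gamma\ge\varepsilon\|\bar\xi(\gamma)\|$ on the
closed cone of curves of $Z$. This cone contains the movable classes. So $g^*L$ is
nef, and it is positive on every non-zero movable class by Proposition~\ref{Neg}.
Thus $g^*L$ lies in the interior of the pseudoeffective cone, and
$L^{\dim Y}\cdot Y>0$. By the Nakai--Moishezon criterion for proper algebraic spaces
\cite[Theorem 3.11]{Ko}, $L$ is ample on $\M_0$. This proves Theorem~\ref{Pure}.

In the situation of Theorem~\ref{Main}, ampleness on the fibre $\M_0$ of the proper
morphism $\M\to\B$ implies ampleness over a neighbourhood of $0$. Multiplying all
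$\varphi_a$ by a scalar defines an action of $\C^*$ on $\M$ which preserves $L$. It
covers an action on $\B$ with positive weights. The translates of the neighbourhood
cover $\B$, so $L$ is ample over $\B$. This completes the proof of
Theorem~\ref{Main}.\qed

\end{document}
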